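# Spectral Flow and Residual Friction of a Vortex of Finite Length in ³He-B and Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral-flow force is calculated for a vortex that ends on rough walls. For an infinite vortex in a pure, fully gapped Fermi superfluid, this force and the friction vanish exponentially at low temperature, and the reactive parameter $D'$ is negative. We show that both conclusions fail at any finite length $L$. The kinetic equation for an axisymmetric vortex in a slab is solved in closed form for arbitrary $\omega_0\tau$. At low temperature it gives a crossover from hydrodynamic to collisionless behavior at $L=\xi\ln(k_F\xi)$, where $\xi=\hbar v_F/\Delta$. For any core structure and winding number $N$, a vortex end on a gapless wall has a friction coefficient of at least $|N|\hbar k_F^3\xi/32$. This bound is sharp and does not depend on temperature or on the strength of wall scattering. In ³He-B, $D'$ changes sign a second time on cooling. In a superclean film, the Hall angle is limited by $L/\xi$. The results hold to leading order in $1/\ln(k_F\xi)$.

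---

A moving vortex transfers momentum to the heat bath through the fermion zero modes in its core [1]. Kopnin, Volovik and Parts [2] found this spectral-flow force in two limits. It is fully developed if the core fermions relax faster than they precess, and it is exponentially small at low temperature if they do not. This explained the sign reversal of $D'$ observed in ³He-B [3]. Kinetic theory now describes the whole crossover [4–6] and also covers nonaxisymmetric cores [7,8].

These calculations treat an infinite vortex, whose friction in a pure superfluid disappears as $T\to0$. The known mechanism of residual dissipation in the core requires the vortex to accelerate [9]. Friction of vortex ends on a wall has been introduced phenomenologically [10,11]. The closest microscopic work is that of Kopnin, Mel'nikov and Vinokur [12] on heat conduction along a static vortex between normal leads. They found that core levels acquire an exponentially small width from the leads, and that core fermions drift only slowly along the axis. We use both facts to find the force on a moving vortex.

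The essential point is that the width passes through the precession frequency at some distance from the wall, however strong the wall scattering is. The layer where this happens absorbs a universal amount of power.

***Forces on an infinite vortex.*** We set $\hbar=k_B=1$ and consider weak coupling with an isotropic bulk gap $\Delta$. Let ${\bf w}={\bf v}_n-{\bf v}_L$ be the velocity of the heat bath relative to the vortex, and let $\kappa=\pi N/m$. The force balance per unit length is

$$
\kappa\rho_s\,\hat{\bf z}\times({\bf v}_L-{\bf v}_s)+D\,{\bf w}+D'\,\hat{\bf z}\times{\bf w}=0 . \tag{1}
$$

For $N=1$, precession frequency $\omega_0\sim\Delta^2/E_F$ and relaxation time $\tau$, the standard result is [2,4,6]

$$
D+iD'=i\kappa(C_0-\rho_n)+\kappa C_0\,\frac{\omega_0\tau}{1+i\omega_0\tau}\tanh\frac{\Delta}{2T}, \tag{2}
$$

where $C_0=mp_F^3/3\pi^2\approx\rho$. The first term is the hydrodynamic force, obtained when all excitations are in equilibrium with the bath. The second comes from bound states that lag behind the bath.

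We use the kinetic description of Refs. [5–7]. A bound state belongs to a straight trajectory with momentum ${\bf p}$. Its coordinates form two canonical pairs. One is the azimuth $\theta$ of ${\bf p}$ and the angular momentum $Q$. The other is $p_z$ and the height $z$ at which the trajectory is closest to the axis. The spectrum $E_n(\theta,Q,p_z)$ gives

$$
\dot\theta=\frac{\partial E_n}{\partial Q}\equiv-\omega,\qquad 
\dot z=\frac{\partial E_n}{\partial p_z}\equiv u .
$$

The sum over states, with spin included in $n$ and both signs of $E$, is

$$
\sum\;=\;\frac12\sum_n\int\frac{dz\,dp_z\,d\theta\,dQ}{(2\pi)^2}.
$$

In the vortex frame the bath has the distribution $f(E-{\bf p}\cdot{\bf w})$. Write the actual distribution as $f(E-{\bf p}\cdot{\bf w}+h)$. If a state can also escape to the bath at a rate $\Gamma$, the linearized kinetic equation is

$$
\dot h+(\Gamma+1/\tau)\,h=\dot{\bf p}\cdot{\bf w}, \tag{3}
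$$

where the dot is the derivative along the orbit. Each quasiparticle exerts the force $-\dot{\bf p}$ on the vortex. The force in excess of the hydrodynamic one, and the dissipated power, are therefore

$$
\delta{\bf F}=\sum(-f')\,h\,\dot{\bf p},\qquad 
W=\sum(-f')(\Gamma+1/\tau)\,h^2 . \tag{4}
$$

We assume that the two spin branches either are nondegenerate or behave identically, so that $h$ is a scalar.

***Fermion zero modes near a wall.*** Let the vortex be perpendicular to a wall at $z=0$. The wall is at rest relative to the bath and does not pin the vortex. We take $\omega_0\ll T\ll\Delta$, so that $Q$ is continuous, and we neglect wall corrections to terms that are exponentially small in $\Delta/T$. Define

$$
\xi=v_F/\Delta,\qquad \Lambda=\ln(p_F\xi),\qquad \mu=p_z/p_F .
$$

We call a wall *gapless* if it has a finite density of low-energy states that lose their momentum to it at a rate of order $\Delta$. A diffusely scattering wall in ³He-B in zero magnetic field is of this kind [13,14]. So is a thick, disordered normal-metal coating on a superconductor.

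At a large distance $s$ along its trajectory, a normalized bound state has the amplitude $Ae^{-qs}$, where $q=\sqrt{\Delta^2-E^2}/v_F$ and $|A|^2\sim1/\xi$. The vortex perturbs this tail only through terms of order $s^{-2}$, which change the constant $A$. The trajectory meets the wall at $s=z/|\mu|$.

The Andreev equation is linear and conserves the quasiparticle current. The current drawn by the wall is therefore $v_F{\cal T}|A|^2e^{-2qz/|\mu|}$, where ${\cal T}>0$ is the absorption coefficient of the wall for a decaying wave. This current is the escape rate:

$$
\Gamma(z)=\Gamma_1e^{-z/\lambda},\qquad 
\lambda=\frac{v_F|\mu|}{2\sqrt{\Delta^2-E^2}},\qquad \Gamma_1\sim\Delta . \tag{5}
$$

All properties of the wall and of the core enter through $\Gamma_1$.

Equation (5) is asymptotically exact for $z\gg\xi$, and this is where it is needed. The rate equals $\omega_0$ at $z\approx\lambda\Lambda$, and the dissipation comes from a layer of thickness $\sim\lambda$ at this height. At fixed $\mu$, both the distortion of the core by the wall and the superflow at the point of impact vanish there as $\Lambda\to\infty$. The level shift that accompanies $\Gamma$ is of order $\omega_0$ in this layer and varies on the scale $\xi$, so it does not affect the orbits.

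Two estimates justify treating the wall as an ideal bath.

First, the vortex injects into the wall a current of order $p_F\xi\,h$ per unit energy. The wall states have a sheet conductance of order $(p_F\xi)^2$ in the same units. Their distribution therefore shifts by only $h/p_F\xi$.

Second, within a distance $\xi$ of the vortex end there are about $(p_F\xi)^2/\Delta$ states per unit energy. They relax at a rate $\Delta$, so $h\sim\omega_0p_Fw/\Delta$, and they dissipate $W\sim p_F^2w^2$. Wall states farther from the axis add a convergent contribution of the same order. This is smaller by $1/p_F\xi$ than the power found below.

The surface layer does change the hydrodynamic force, by an amount of order $\kappa\rho\xi w$. We therefore determine the reactive force only at order $\kappa\rho\xi\Lambda w$.

***Spectral flow in a slab.*** Consider an axisymmetric vortex with $N=1$ between walls at $z=0$ and $z=L$. The two rates add:

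$$
\Gamma(z)=\Gamma_1e^{-z/\lambda}+\Gamma_2e^{-(L-z)/\lambda}
=\Gamma_m\cosh\frac{z-z_m}{\lambda},\qquad 
\Gamma_m=2\sqrt{\Gamma_1\Gamma_2}\,e^{-L/2\lambda}. \tag{6}
$$

Here $\omega$ and $u$ are constant along an orbit. Integrating Eq. (3) backward in time gives

$$
h=\int_0^\infty dt\,P(z,t)\,\dot{\bf p}(-t)\cdot{\bf w},\qquad
P=\exp\Big[-\frac t\tau-\int_0^t\Gamma(z-ut')\,dt'\Big].
$$

With $t_0=\lambda/|u|$, the integral in the exponent is

$$
2\Gamma_mt_0\,\sinh\frac{t}{2t_0}\,\cosh\frac{z-z_m-ut/2}{\lambda}.
$$

The $z$ integration can be extended to the whole axis, because the added region has $\Gamma\gtrsim\Delta$ and contributes only at order $\omega_0/\Delta$. Hence

$$
\int dz\,P=2\lambda\,e^{-t/\tau}K_0\Big(2\Gamma_mt_0\sinh\frac{t}{2t_0}\Big).
$$

Represent vectors in the plane by complex numbers, so that $\hat{\bf z}\times$ becomes $i$. The average of $\dot{\bf p}(0)\,[\dot{\bf p}(-t)\cdot{\bf w}]$ over $\theta$ is $\frac12\omega^2p_\perp^2e^{-i\omega t}w$. On the anomalous branch $|dQ|=dE/\omega$, and $\int dp_z\,p_\perp^2/4\pi=\kappa C_0$. Dividing the force (4) by $L$, we obtain

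$$
D+iD'=i\kappa(C_0-\rho_n)+\kappa C_0\langle R\rangle,\qquad
\langle X\rangle=\frac34\int_{-1}^1d\mu\,(1-\mu^2)\int_{-\Delta}^{\Delta}dE\,(-f')X, \tag{7}
$$

where

$$
R=\frac{2\lambda\omega}{L}\int_0^\infty dt\;e^{-(1/\tau+i\omega)t}\,
K_0\Big(2\Gamma_mt_0\sinh\frac{t}{2t_0}\Big). \tag{8}
$$

If the spin branches are split, $R$ is averaged over the two.

We use two formulas of Watson and Nicholson [15], valid for $g>0$:

$$
\int_0^\infty K_0(2g\sinh x)\,e^{-2\nu x}dx=\frac\pi4\big[Y_\nu\,\partial_\nu J_\nu-J_\nu\,\partial_\nu Y_\nu\big](g),
$$

$$
\int_0^\infty K_0(2g\sinh x)\cosh 2\nu x\,dx=\frac{\pi^2}8\big[J_\nu^2+Y_\nu^2\big](g).
$$

The first gives the closed form

$$
R=\frac{\pi\lambda y}{L}\big[Y_\nu\,\partial_\nu J_\nu-J_\nu\,\partial_\nu Y_\nu\big](g),\qquad
y=\omega t_0,\quad \nu=\frac{t_0}{\tau}+iy,\quad g=\Gamma_mt_0 . \tag{9}
$$

Equations (7) and (9) generalize Eq. (2) to finite length. Given the rate (6), they are exact for any relation between precession, drift, bulk relaxation and escape.

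***Hydrodynamic and collisionless limits.*** For $L\to\infty$ at finite $\tau$ we have $g\to0$. The leading terms of the Bessel functions give

$$
R=\frac{\omega\tau}{1+i\omega\tau}\Big\{1-\frac\lambda L\big[\ln(\Gamma_1\Gamma_2t_0^2)-\psi(\nu)-\psi(1+\nu)\big]\Big\}, \tag{10}
$$

where $\psi$ is the digamma function. The first term reproduces Eq. (2), including both limits of Ref. [2].

For $\tau=\infty$, Nicholson's formula gives

$$
{\rm Re}\,R=\frac{\pi^2\lambda y}{2L}\big[J_{iy}^2(g)+Y_{iy}^2(g)\big]
\;\xrightarrow{\,g\to0\,}\;\frac{\pi\lambda}{L}\,\frac{\cosh\pi y-\cos\Phi}{\sinh\pi y}, \tag{11}
$$

with $\Phi=\omega L/|u|+{\rm const}$. The phase $\Phi$ is the precession angle accumulated in drifting across the slab, as in the Sondheimer oscillations of metal films. It averages out in $\langle R\rangle$ at large $L$ and leaves $(\pi\lambda/L)\coth\pi y$. The wall amplitudes $\Gamma_1$ and $\Gamma_2$ have dropped out of the friction.

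For the most symmetric vortex, $E=-Q\,\omega_0(p_z)$ [16]. The drift is proportional to $E$ and vanishes as $T/\Delta\to0$. Setting $t_0=\tau=\infty$ in Eq. (8), we get

$$
R=\frac{\lambda}{L}\,\frac{\omega_0}{\sqrt{\omega_0^2+\Gamma_m^2}}
\Big[\pi-2i\,{\rm arsinh}\frac{\omega_0}{\Gamma_m}\Big],\qquad \lambda=\frac{|\mu|\xi}{2}. \tag{12}
$$

Let $L_c=\xi\Lambda$ and $\eta=L/L_c$. Then

$$
\ln(\omega_0/\Gamma_m)=\Lambda\,(\eta/|\mu|-1)+O(1).
$$

For large $\Lambda$, states with $|\mu|>\eta$ are hydrodynamic throughout the slab and have $R\to0$. States with $|\mu|<\eta$ have $R\to\pi\lambda/L-i(1-|\mu|/\eta)$. Integration over $\mu$ gives

$$
\frac{D}{\kappa\rho}=\frac{3\pi}{16\Lambda}\,\eta\,(2-\eta^2),\qquad
\frac{D'}{\kappa\rho}=1-\frac{3\eta}{4}+\frac{\eta^3}{8},\qquad L\le L_c, \tag{13}
$$

$$
\frac{D}{\kappa\rho}=\frac{3\pi}{16}\,\frac{\xi}{L},\qquad
\frac{D'}{\kappa\rho}=\frac38\,\frac{\xi\Lambda}{L},\qquad L\ge L_c . \tag{14}
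$$

Thus the thickness alone drives the crossover between the two regimes of Ref. [2], with no bulk collisions. The friction peaks at $\eta=\sqrt{2/3}$, where $D\approx0.64\,\kappa\rho/\Lambda$.

***Vortex with an arbitrary core.*** The low-temperature vortex in ³He-B has a double core and a more complicated spectrum [8]. We now allow any core and any $N$. Consider one wall, with $L\to\infty$ taken before $\tau\to\infty$. Define the end friction by $W=D_{\rm end}w^2$, averaged over the direction of ${\bf w}$.

At fixed $p_z$ and $|E|<\Delta$, the states move on closed orbits in $(\theta,Q)$, with $d\theta\,dQ=dE\,dt$. On an orbit, ${\bf p}(t)$ and $\Gamma_1(t)>0$ are periodic. The height is $z=z_0+\zeta(t)$, where $\zeta$ increases by a constant $2\pi\ell$ per period.

A change of variable makes the problem axisymmetric. The function $\Gamma_1(t)e^{-\zeta(t)/\lambda}$ is multiplied by $e^{-2\pi\ell/\lambda}$ in each period. For $\ell\neq0$ it has a primitive $\sigma(t)$ with the same property. Define $\varphi(t)$ and $c>0$ by

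$$
\sigma=-\frac{c\lambda}{\ell}\,e^{-\ell\varphi/\lambda},\qquad \varphi(0)=0 .
$$

For $\ell=0$, put $\sigma=c\varphi$ and choose $c$ so that the period in $\varphi$ is $2\pi$. In both cases $\varphi$ increases monotonically by $2\pi$ per period, $c\sim\Delta/\omega_0$, and

$$
\Gamma\,dt=c\,e^{-x/\lambda}d\varphi,\qquad x=z_0+\ell\varphi .
$$

Expand $p_x+ip_y=\sum_kp_ke^{ik\varphi}$ and write $h={\rm Re}\big[w^*\sum_kp_kb_k(x)e^{ik\varphi}\big]$. The harmonics of Eq. (3) decouple:

$$
\ell\,b_k'+\big(ik+0+c\,e^{-x/\lambda}\big)\,b_k=ik,\qquad k\ne0 . \tag{15}
$$

The infinitesimal term damps the oscillations that drifting fermions carry away from the wall. The heat so released is fixed by their flux and does not depend on how they are damped.

The power (4) is a sum of nonnegative contributions from the harmonics. Dropping $k=0$, we have

$$
D_{\rm end}\ge\frac14\int\frac{dp_z}{2\pi}\int dE\,(-f')\sum_{\rm orbits}\sum_{k\ne0}|p_k|^2I_k . \tag{16}
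$$

Here $I_k$ is the integral of $(0+ce^{-x/\lambda})|b_k|^2$ over $x$, less its bulk value. Multiply Eq. (15) by $b_k^*$ and integrate the real part. Since $b_k(-\infty)=0$ and $b_k(\infty)=1$,

$$
I_k=k\,{\rm Im}\,B_k-\frac\ell2,\qquad B_k=\int dx\,[\,b_k-b_k(\infty)\Theta(x)\,],
$$

where $\Theta$ is the step function. The solution of Eq. (15) is

$$
b_k=ik\int_0^\infty d\varphi\;e^{-(ik+0)\varphi}\exp\big[-cG(\varphi)e^{-x/\lambda}\big],\qquad
G=\frac\lambda\ell\big(e^{\ell\varphi/\lambda}-1\big).
$$

The $x$ integral of the last exponential, with $\Theta(x)$ subtracted, is $-\lambda[\ln(cG)+\gamma_E]$, where $\gamma_E$ is Euler's constant. For the $\varphi$ integral we use

$$
\nu\int_0^\infty e^{-\nu s}\ln(1-e^{-s})\,ds=-\gamma_E-\psi(1+\nu).
$$

The result is

$$
B_k=-\lambda\ln\frac{c\lambda}{|\ell|}+\lambda\,\psi\Big(1+\frac{ik\lambda}{|\ell|}\Big)+\frac{i\ell}{k}\,\Theta(\ell). \tag{17}
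$$

Since ${\rm Im}\,\psi(1+iy)=\frac\pi2\coth\pi y-\frac1{2y}$, the terms linear in $\ell$ cancel in $I_k$. For either sign of $\ell$, and by continuity for $\ell=0$,

$$
I_k=\frac{\pi\lambda}{2}\,k\coth\frac{\pi k\lambda}{|\ell|}\;\ge\;\frac{\pi\lambda}{2}\,|k| . \tag{18}
$$

The remaining sum is bounded by topology. If an orbit winds $j$ times in $\theta$, the signed area it encloses in the momentum plane gives

$$
\sum_kk\,|p_k|^2=j\,p_\perp^2 .
$$

The index theorem [1] states that the net number of branches crossing a subgap energy, as $Q$ runs from $-\infty$ to $\infty$, is $-2N$. Each crossing is an orbit passing the given $\theta$, with the sign of $\dot\theta=\partial E/\partial Q$. Therefore $\sum_{\rm orbits}j=-2N$, and

$$
\sum_{\rm orbits}\sum_k|k|\,|p_k|^2\ge2|N|\,p_\perp^2 .
$$

Inserting this and $\lambda\ge|\mu|\xi/2$ into Eqs. (16) and (18), we obtain

$$
D_{\rm end}\;\ge\;\frac{|N|\,p_F^3\,\xi}{32}=\frac{3\pi}{32}\,|\kappa|\,C_0\,\xi . \tag{19}
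$$

The constant cannot be improved, because the symmetric vortex attains it: Eq. (14) is the sum of two such ends. Drift, higher harmonics and additional orbits can only increase the friction.

The reactive force follows from the real part of Eq. (17), which is $-\lambda\Lambda$ to leading order for every harmonic. This says that the lag $h$ is absent over a length $\lambda\Lambda$ next to the wall. The transverse part of $\delta{\bf F}$ contains $\sum_kk|p_k|^2$ without absolute values, so the index theorem fixes it completely:

$$
D'_{\rm end}=\kappa C_0\langle\lambda\rangle\Lambda=\frac{3}{16}\,\kappa C_0\,\xi\Lambda . \tag{20}
$$

***Parameters $D$ and $D'$ for ³He-B.*** For a vortex between two diffuse walls with $L\gg L_c$ and $T\ll\Delta$, Eqs. (2), (19) and (20) give

$$
\frac{D}{\kappa\rho}\ge\frac{3\pi}{16}\,\frac\xi L,\qquad
\frac{D'}{\kappa\rho}\approx\frac{3}{8}\,\frac{L_c}{L}-\frac{\rho_n}{\rho}+1-\tanh\frac{\Delta}{2T}, \tag{21}
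$$

whatever the core structure. The last three terms of $D'$ are the collisionless result of Ref. [2]. Their sum is negative and proportional to $e^{-\Delta/T}$, up to a power of $T$. The wall term is positive and independent of temperature.

In a long cell, $D'$ is therefore positive near $T_c$, negative in the collisionless range, and positive again at the lowest temperatures. To logarithmic accuracy the second reversal occurs at

$$
T^*\approx\frac{\Delta}{\ln(L/L_c)} . \tag{22}
$$

At zero pressure, $v_F\approx59$ m/s, $k_F\approx7.9$ nm$^{-1}$ and $\Delta\approx1.76\,T_c$ with $T_c\approx0.93$ mK. These values give $\xi\approx0.28$ μm, $\Lambda\approx7.7$ and $L_c\approx2$ μm. For a 10 μm slab, Eq. (21) predicts $D/\kappa\rho\gtrsim0.016$ and $D'/\kappa\rho\approx0.08$ as $T\to0$.

These numbers are leading-order estimates. The parameter $\Lambda$ is only moderately large, the real core is wide and is modified near a surface [17], and we have not calculated the corrections in $1/\Lambda$.

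The predicted friction in such a slab is about thirty times the residual value $5\times10^{-4}$ measured in a 150 mm cell [11]. For that cell Eq. (21) gives only about $10^{-6}$. The present mechanism therefore does not explain that measurement, which was attributed to Kelvin waves.

***Superconductors.*** We assume a Galilean-invariant spectrum, a large penetration depth, and a vortex spacing much greater than $L_c$. Cyclotron quantization affects only the delocalized states, which are frozen out at $T\ll\Delta$.

For a film coated with normal metal, the results above apply directly, apart from ordinary Ohmic loss in the coating. The Hall angle is given by $\tan\Theta_H=(\kappa\rho_s-D')/D$. For $\omega_0\tau\gg1$ and $L\gg L_c$, Eq. (10) yields

$$
\cot\Theta_H=\Big\langle\frac1{\omega_0\tau}\Big\rangle+\frac{3\pi}{16}\,\frac\xi L . \tag{23}
$$

A bare $s$-wave surface has no subgap states and must be treated separately. We do this for the symmetric vortex with $T/\Delta\to0$. Far from the core, a decaying solution is a fixed particle–hole spinor times a normal-state wave of complex momentum. A nonmagnetic wall reflects this wave without changing the spinor, and the wave can return to the core along another trajectory.

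Let $\alpha$ be the angle between a trajectory and the axis. The trajectory meets the wall at a distance $r=z\tan\alpha$ from the axis. The core states passing through a given wall point form two families, directed out of and into the core, with opposite ${\bf p}_\perp$. Reflection connects one family to the other.

For diffuse (Lambert) reflection the transition rate factorizes as $a(\alpha)a(\alpha')$, where $a\propto\exp(-2r/\xi\sin\alpha)$ up to powers of $r$. The sum over final states is dominated by $\alpha'\to\pi/2$. Hence

$$
\Gamma\propto\exp\Big[-\frac{2r}{\xi}\Big(1+\frac1{\sin\alpha}\Big)\Big]=e^{-z/\tilde\lambda},\qquad
\tilde\lambda=\frac{\xi\,|\mu|}{2(1+\sin\alpha)} . \tag{24}
$$

The powers of $r$ change the logarithmic derivative of $\Gamma$ only at relative order $1/\Lambda$.

It remains to check that the final states act as a bath. Write $h={\rm Re}(w^*He^{i\theta})$. The two families have opposite $h$, so the kinetic equation, including incoming transitions, is

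$$
(\Gamma-i\omega_0)H+\Gamma\bar H=-i\omega_0p_\perp .
$$

The bar denotes the average over final states with the weight $a$. Divide by $\Gamma-i\omega_0$ and take this average. Since ${\rm Re}\,[\Gamma/(\Gamma-i\omega_0)]\ge0$,

$$
|\bar H|\le\overline{\omega_0p_\perp/\Gamma}\sim p_F\,e^{4r/\xi-\Lambda},
$$

again up to powers of $r$. States with angle $\alpha$ reach $\Gamma=\omega_0$ at

$$
r=\frac{\xi\Lambda}{2}\,\frac{\sin\alpha}{1+\sin\alpha}<\frac{\xi\Lambda}{4},
$$

where $\bar H/p_F$ is smaller than a negative power of $p_F\xi$. For $r>\xi\Lambda/4$ all rates fall exponentially below $\omega_0$. The incoming term is thus negligible, and the previous solution holds with $\lambda$ replaced by $\tilde\lambda$:

$$
D_{\rm end}=\frac\pi2\,\kappa C_0\langle\tilde\lambda\rangle
=\frac{3\pi}{8}\,\kappa C_0\xi\int_0^1\frac{s^3\,ds}{1+s}
=\frac{3\pi}{8}\Big(\frac56-\ln2\Big)\kappa C_0\,\xi . \tag{25}
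$$

A pure film with two bare rough faces therefore has $\tan\Theta_H\approx3.0\,L/\xi$, compared with $1.7\,L/\xi$ for a coated one. The usual size-effect substitution $\tau\to L/v_F$ in Eq. (2) would underestimate $\tan\Theta_H$ by a factor of order $p_F\xi$. It fails because Andreev reflection keeps the core fermions away from the surfaces.

***Conclusion.*** We have extended the spectral-flow force to a vortex of finite length. Next to a rough wall, a segment of length $\sim\xi\ln(p_F\xi)$ remains hydrodynamic for all $\omega_0\ll T\ll\Delta$. Its boundary with the collisionless part produces a temperature-independent friction, which for a gapless wall is bounded from below by the winding number and bulk parameters alone. The $1/L$ law for the friction and the second sign reversal of $D'$ could be tested in slabs of ³He-B with diffusely scattering walls that do not pin vortices.

---

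**References**

[1] G. E. Volovik, JETP Lett. **57**, 244 (1993).

[2] N. B. Kopnin, G. E. Volovik and Ü. Parts, Europhys. Lett. **32**, 651 (1995).

[3] T. D. C. Bevan *et al.*, Phys. Rev. Lett. **74**, 750 (1995).

[4] N. B. Kopnin and A. V. Lopatin, Phys. Rev. B **51**, 15291 (1995).

[5] M. Stone, Phys. Rev. B **54**, 13222 (1996).

[6] N. B. Kopnin, Rep. Prog. Phys. **65**, 1633 (2002).

[7] N. B. Kopnin and G. E. Volovik, "Rotating vortex core: An instrument for detecting the core excitations," arXiv:cond-mat/9706082.

[8] M. A. Silaev, E. V. Thuneberg and M. Fogelström, Phys. Rev. Lett. **115**, 235301 (2015).

[9] M. A. Silaev, Phys. Rev. Lett. **108**, 045303 (2012).

[10] E. B. Sonin and S. K. Nemirovskii, "Equilibrium rotation of a vortex bundle terminating on a lateral wall," arXiv:1103.4932.

[11] J. T. Mäkinen and V. B. Eltsov, "Mutual friction in superfluid ³He-B in the low-temperature regime," arXiv:1712.01778.

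[12] N. B. Kopnin, A. S. Mel'nikov and V. M. Vinokur, "Single-electron transport through the vortex core levels in clean superconductors," arXiv:cond-mat/0302540.

[13] Y. Nagato, S. Higashitani and K. Nagai, "Subgap in the surface bound states spectrum of superfluid ³He-B with rough surface," arXiv:1711.01056, and references therein.

[14] G. E. Volovik, "Fermion zero modes at the boundary of superfluid ³He-B," arXiv:0907.5389.

[15] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge, 1944), §13.73.

[16] C. Caroli, P. G. de Gennes and J. Matricon, Phys. Lett. **9**, 307 (1964).

[17] R. Rantanen, M. Huppunen, E. Thuneberg and V. Eltsov, "Surface-induced vortex core restructuring in a spin-triplet superfluid," arXiv:2604.12682.
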